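\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\def\CP{{\mathbb C \mathbb P}}

\begin{document}

\title{Einstein Metrics, Near-Symplectic Forms,\\ and a First-Order Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun proved that a compact oriented Einstein $4$-manifold is a conformally K\"ahler Del Pezzo surface if it carries a near-symplectic self-dual harmonic $2$-form $\omega$ for which $W^+(\omega,\omega)$ is non-negative and not identically zero. We give a short proof of this theorem. The Weitzenb\"ock formula for $W^+$ is replaced by an explicit $3$-form whose exterior derivative is non-negative by the Bianchi identity. One application of Stokes' theorem then suffices, and no derivative of the curvature has to be estimated.
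\end{abstract}

\section{Introduction}

A Riemannian metric $h$ is called {\em Einstein} if its Ricci tensor is $\lambda h$ for some constant $\lambda$. In dimension four, a basic supply of examples with $\lambda>0$ comes from the {\em Del Pezzo surfaces}, the compact complex surfaces with ample anti-canonical bundle. Each of these carries an Einstein metric that is conformal to a K\"ahler metric. This article concerns a criterion, due to LeBrun, that singles out these metrics among all Einstein metrics on compact $4$-manifolds.

To state it, let $(M,h)$ be an oriented Riemannian $4$-manifold, and let $\Lambda^+$ be its rank-$3$ bundle of self-dual $2$-forms. We normalize the curvature operator $\mathcal R:\Lambda^2\to\Lambda^2$ to be the identity on the unit sphere. Its $\Lambda^+\to\Lambda^+$ block is then $W^++\frac{s}{12}$, where $s$ is the scalar curvature and where the {\em self-dual Weyl curvature} $W^+$ is symmetric and trace-free. A closed section $\omega$ of $\Lambda^+$ is a {\em self-dual harmonic $2$-form}, and it is called {\em near-symplectic} if it is transverse to the zero section. These conditions depend only on the conformal class of $h$, and so does the sign of $W^+(\omega,\omega):=\langle W^+(\omega),\omega\rangle$. Our manifolds are connected and our metrics are smooth; for Einstein metrics, smoothness is automatic in harmonic coordinates \cite{dk}.

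In \cite{leb15}, LeBrun classified the compact Einstein $4$-manifolds on which $W^+(\omega,\omega)>0$. In \cite{leb19}, he went on to allow both this function and $\omega$ to have zeros. Our purpose is to give a simpler proof of the resulting theorems.

\begin{main}[LeBrun]\label{A}
Suppose that $\omega$ is a near-symplectic self-dual harmonic $2$-form on a compact oriented Einstein $4$-manifold $(M,h)$, and that
\begin{equation}\label{hyp}
W^+(\omega,\omega)\geq 0,\qquad W^+(\omega,\omega)\not\equiv 0 .
\end{equation}
Then $W^+(\omega,\omega)$ is everywhere positive, $\omega$ is the K\"ahler form of an extremal K\"ahler metric of positive scalar curvature in the conformal class of $h$, and $M$ is diffeomorphic to a Del Pezzo surface. Conversely, each Del Pezzo surface carries an Einstein metric and a nowhere-zero self-dual harmonic $2$-form for which \eqref{hyp} holds.
\end{main}

\begin{main}[LeBrun]\label{B}
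Suppose that $\omega$ is a near-symplectic self-dual harmonic $2$-form on a compact oriented Einstein $4$-manifold $(M,h)$ with $\lambda\geq0$, and that $W^+(\omega,\omega)\geq0$. Then $\omega$ has no zeros, and is the K\"ahler form of an extremal K\"ahler metric conformal to $h$. The manifold $M$ is diffeomorphic to a Del Pezzo, $K3$, Enriques, Abelian, or hyper-elliptic surface. Conversely, each such surface carries a pair $(h,\omega)$ of this kind.
\end{main}

The proof in \cite{leb19} starts from a second-order Weitzenb\"ock formula for a weighted multiple of $W^+$. This is paired with $\omega\otimes\omega$ and integrated by parts twice. One must then estimate two boundary terms, prove that two singular second-order expressions are integrable, and compute the pairing of $W^+$ with $\nabla^*\nabla(\omega\otimes\omega)$. The same Weitzenb\"ock formula underlies the later work of LeBrun \cite{leb21} and Catino--Dameno \cite{cd} extending Wu's criterion $\det W^+>0$ \cite{wu}. Those results assume that the top eigenvalue of $W^+$ is simple wherever $W^+\neq0$, which is not a pointwise consequence of \eqref{hyp}.

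Here we use only the first-order equation $\delta W^+=0$. We write down a $3$-form $\xi$, bilinear in $W^+$ and $\nabla\omega$, and find from the structure equations that $d\xi$ is a sum of squares plus a positive multiple of $W^+(\omega,\omega)|\nabla\omega|^2$. Since $d\xi$ has a sign, the question of integrability does not arise. Since $\xi$ contains no derivative of $W^+$, the one boundary term is estimated in a few lines.

Several ingredients are taken from \cite{leb15,leb19}: the passage to an almost-K\"ahler metric, the exhaustion by the sets $|\omega|\geq\epsilon$, and the use of the relation $|W^+|\propto|\omega|^{3/2}$ to exclude zeros. Moreover, $4\,d\xi$ turns out to be the integrand of LeBrun's main integral formula, so our contribution is to exhibit a simple primitive for it. This primitive is modeled on the Chern--Weil comparison of the Levi-Civita and Hermitian connections that lies behind Sekigawa's work on almost-K\"ahler Einstein metrics \cite{sek}; see \cite{adm} for a pointwise form of Sekigawa's formula. When the almost-K\"ahler metric is itself Einstein and the manifold is compact, Kim \cite{kim} has already derived LeBrun's integral formula from $c_1^2=2\chi+3\tau$. Our moving-frame calculus on $\Lambda^+$ is that of Derdzi\'nski \cite{derd}.

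We compute $d\xi$ in \S\ref{local}, integrate it in \S\ref{global}, and deduce Theorems \ref{A} and \ref{B} in \S\ref{final}.

\section{A First-Order Identity}\label{local}

Throughout this section, $(X,g,\omega)$ is an {\em almost-K\"ahler} $4$-manifold. That is, $(X,g)$ is an oriented Riemannian $4$-manifold, not necessarily compact, and $\omega$ is a closed self-dual $2$-form with $|\omega|\equiv\sqrt2$. Choose a local oriented orthonormal coframe in which $\omega$ is the first of the three forms
$$\omega_1=e^{12}+e^{34},\qquad \omega_2=e^{13}+e^{42},\qquad \omega_3=e^{14}+e^{23},$$
where $e^{12}=e^1\wedge e^2$, and so on. With $(i,j,k)$ running over the cyclic permutations of $(1,2,3)$, the structure equations of the Levi-Civita connection on $\Lambda^+$ are
\begin{equation}\label{structure}
\nabla\omega_i=a_j\otimes\omega_k-a_k\otimes\omega_j,\qquad
da_i=\mathcal R(\omega_i)+a_j\wedge a_k .
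\end{equation}
The first of these defines the $1$-forms $a_i$. The second is the Ricci identity
$d^\nabla\nabla\omega_i=\mathcal R(\omega_j)\otimes\omega_k-\mathcal R(\omega_k)\otimes\omega_j$.

Let $T$ be a symmetric section of $\End(\Lambda^+)$, and put $\theta_i=T(\omega_i)$. We may regard $T$ as the $\Lambda^+$-valued $2$-form $\frac12\sum\theta_i\otimes\omega_i$. As this $2$-form is self-dual, the equation $\delta T=0$ is equivalent to $d^\nabla T=0$, and hence to
\begin{equation}\label{bianchi}
d\theta_i=a_j\wedge\theta_k-a_k\wedge\theta_j .
\end{equation}
Now consider the $3$-form
$$\xi_T:=a_2\wedge\theta_2+a_3\wedge\theta_3 .$$
It is obtained from $\nabla\omega=a_2\otimes\omega_3-a_3\otimes\omega_2$ by turning the oriented plane $\omega^\perp\subset\Lambda^+$ through a right angle, applying $T$, and taking the wedge product. It is therefore independent of the frame, and so is defined on all of $X$. The same description shows that
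\begin{equation}\label{size}
|\xi_T|\leq C\,|T|\,|\nabla\omega|
\end{equation}
for a universal constant $C$.

\begin{lem}\label{key}
The form $\xi_I$ associated with the identity endomorphism is zero. Moreover, whenever $\delta T=0$,
\begin{equation}\label{dxi}
d\xi_T=\Big[\sum_{i=2,3}\Big\langle \Big(W^++\frac{s}{12}\Big)\omega_i\,,\,T\omega_i\Big\rangle
+\frac14|\nabla\omega|^2\,\langle T\omega,\omega\rangle\Big]\,d\mu_g .
\end{equation}
\end{lem}

\begin{proof}
The subgroup of $\mathbf{SO}(4)$ fixing $\omega_1,\omega_2,\omega_3$ is a copy of $\mathbf{SU}(2)$, and acts transitively on unit covectors. At any given point, we may thus assume that $a_2=te^1$ for some real number $t$. Now
$$0=d\omega=a_2\wedge\omega_3-a_3\wedge\omega_2 .$$
Since $e^1\wedge\omega_3=-e^2\wedge\omega_2$, and since wedging with $\omega_2$ is injective on $1$-forms, it follows that $a_3=-te^2$. Hence
$$\xi_I=t\,(e^{142}-e^{214})=0,\qquad |\nabla\omega|^2=4t^2,\qquad -2a_2\wedge a_3=2t^2e^{12}.$$
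In particular, the self-dual part of $-2a_2\wedge a_3$ is $\frac14|\nabla\omega|^2\omega$.

If $\delta T=0$, equations \eqref{structure} and \eqref{bianchi} give
\begin{align*}
d(a_2\wedge\theta_2)&=\big(\mathcal R(\omega_2)+a_3\wedge a_1\big)\wedge\theta_2-a_2\wedge(a_3\wedge\theta_1-a_1\wedge\theta_3),\\
d(a_3\wedge\theta_3)&=\big(\mathcal R(\omega_3)+a_1\wedge a_2\big)\wedge\theta_3-a_3\wedge(a_1\wedge\theta_2-a_2\wedge\theta_1).
\end{align*}
When these are added, the terms containing $a_1$ cancel, leaving
$$d\xi_T=\mathcal R(\omega_2)\wedge\theta_2+\mathcal R(\omega_3)\wedge\theta_3-2a_2\wedge a_3\wedge\theta_1 .$$
This is \eqref{dxi}, because $\varphi\wedge\theta=\langle\varphi^+,\theta\rangle\,d\mu_g$ for any $2$-form $\varphi$ and any self-dual $2$-form $\theta$.
\end{proof}

We will use this lemma twice. Write $W^+(\omega_i)=\sum_l w_{il}\,\omega_l$, so that $W^+(\omega,\omega)=2w_{11}$ and $w_{22}+w_{33}=-w_{11}$. Taking $T=I$, we first recover the familiar almost-K\"ahler identity
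\begin{equation}\label{scalar}
\frac s6=w_{11}-\frac14|\nabla\omega|^2 .
\end{equation}
The second application is the one on which the proof rests.

\begin{prop}\label{squares}
If $f$ is a function on $X$ such that $\delta(fW^+)=0$, then the $3$-form $\xi:=\xi_{fW^+}$ satisfies
\begin{equation}\label{sos}
d\xi=\Big[\,2w_{12}^2+2w_{13}^2+4w_{23}^2+(w_{22}-w_{33})^2+\frac34\,w_{11}|\nabla\omega|^2\Big]f\,d\mu_g .
\end{equation}
\end{prop}

\begin{proof}
For $T=fW^+$, the bracket in \eqref{dxi} is $f$ times
$$2\big(w_{12}^2+w_{13}^2+2w_{23}^2+w_{22}^2+w_{33}^2\big)-\frac s6\,w_{11}+\frac12\,w_{11}|\nabla\omega|^2 .$$
Eliminate $s$ by means of \eqref{scalar}, and use $2w_{22}^2+2w_{33}^2-w_{11}^2=(w_{22}-w_{33})^2$.
\end{proof}

\section{Some Near-Symplectic Geometry}\label{global}

We now integrate \eqref{sos}. As in \cite{leb19}, the natural setting is the class of metrics with $\delta W^+=0$, and the outcome is the following dichotomy.

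\begin{thm}[LeBrun]\label{dichotomy}
Let $\omega$ be a near-symplectic self-dual harmonic $2$-form on a compact oriented Riemannian $4$-manifold $(M,h)$. Assume that $\delta W^+=0$ and $W^+(\omega,\omega)\geq0$. Then either $W^+\equiv0$, or else $W^+(\omega,\omega)>0$ everywhere. In the second case, $\omega$ is the K\"ahler form of a K\"ahler metric $g$ on $M$ with scalar curvature $s>0$, and $h$ is a constant multiple of $s^{-2}g$.
\end{thm}

\begin{proof}
The zero set $Z$ of $\omega$ is a compact, possibly empty, submanifold of codimension $3$, so $X=M-Z$ is connected and dense. On $X$, put
$$f=2^{1/4}|\omega|_h^{-1/2},\qquad g=f^{-2}h .$$
Then $|\omega|_g\equiv\sqrt2$, so $(X,g,\omega)$ is almost-K\"ahler. For the rest of the proof, $\nabla$, $W^+$, $w_{il}$ and $s$ refer to $g$, while $\nabla^h$ and $W_h^+$ refer to $h$. The standard conformal transformation laws \cite{bes,pr} say that $W^+=f^2W_h^+$ as endomorphisms of $\Lambda^+$, and that the conformally invariant tensor ${(W^+)^a}_{bcd}$ obeys
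$$\nabla_a\big(f\,{(W^+)^a}_{bcd}\big)=f\,\nabla^h_a{(W^+)^a}_{bcd}.$$
Thus $\delta(fW^+)=0$ with respect to $g$, and Proposition \ref{squares} applies. Since $w_{11}\geq0$ by hypothesis, every term of \eqref{sos} is non-negative.

\medskip\noindent
{\em Step 1: $d\xi$ vanishes.}
The tensor $\nabla-\nabla^h$ has $h$-norm at most a constant times $|d\log f|_h$, and $|d\log f|_h\leq|\nabla^h\omega|_h/(2|\omega|_h)$. So $|\nabla\omega|_h$ is at most a constant times $|\nabla^h\omega|_h$, and is therefore bounded on $X$. Because $\xi$ and $\nabla\omega$ are both covariant $3$-tensors, their norms change by the same factor when we pass from $g$ to $h$. Thus \eqref{size}, with $T=fW^+=f^3W_h^+$, gives
$$|\xi|_h\leq C f^3\,|W^+_h|\,|\nabla\omega|_h\leq C'\,|\omega|_h^{-3/2}.$$

By transversality, $Z$ is covered by finitely many coordinate boxes in which three of the coordinates are the components of $\omega$ in an $h$-orthonormal frame for $\Lambda^+$. In each box, the set $|\omega|_h=\epsilon$ is, for small $\epsilon$, the product of an interval and a $2$-sphere of radius $\epsilon$. The region $X_\epsilon=\{|\omega|_h\geq\epsilon\}$ therefore has smooth boundary of $h$-volume $O(\epsilon^2)$, and Stokes' theorem yields
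\begin{equation}\label{stokes}
\int_{X_\epsilon}d\xi=\int_{\partial X_\epsilon}\xi=O(\epsilon^{-3/2}\cdot\epsilon^2)=O(\epsilon^{1/2}).
\end{equation}
But $d\xi\geq0$, and the regions $X_\epsilon$ increase to $X$ as $\epsilon\searrow0$. Hence $d\xi\equiv0$.

\medskip\noindent
{\em Step 2: $fw_{11}$ is constant.}
Each term of \eqref{sos} must now vanish. Setting $u=fw_{11}\geq 0$, we thus have
$$fW^+=\operatorname{diag}\Big(u,-\frac u2,-\frac u2\Big),\qquad u\,\nabla\omega=0 .$$
The case $i=1$ of \eqref{bianchi} consequently reads
$$d(u\omega)=-\frac u2\,(a_2\wedge\omega_3-a_3\wedge\omega_2)=-\frac u2\,d\omega .$$
Since $d\omega=0$, this says that $du\wedge\omega=0$, so $u$ is constant on $X$. If $u=0$, then $W_h^+$ vanishes on $X$, and hence on $M$. Otherwise $u>0$, and so $\nabla\omega=0$. In this case $(X,g,\omega)$ is K\"ahler, and \eqref{scalar} gives $s=6w_{11}=6u/f>0$. In particular, $h=(6u)^2s^{-2}g$ on $X$.

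\medskip\noindent
{\em Step 3: if $u>0$, then $Z$ is empty.}
The endomorphism $f^3W_h^+=fW^+$ has constant non-zero norm. Thus $|W_h^+|=c\,|\omega|_h^{3/2}$ for some constant $c>0$, first on $X$ and then, by continuity, on $M$. Suppose that $Z\neq\varnothing$, and let $\gamma$ be a smooth curve with $\gamma(0)\in Z$ and $\gamma'(0)$ not tangent to $Z$. By transversality, $|\omega|_h$ is comparable to $|t|$ at $\gamma(t)$, so $|W_h^+|$ is comparable to $|t|^{3/2}$. On the other hand, $W_h^+$ is smooth and vanishes at $\gamma(0)$, so along $\gamma$ it has the form $tA+O(t^2)$ in a local frame. Its norm is therefore either comparable to $|t|$ or $O(t^2)$. This contradiction shows that $X=M$, and the theorem follows from Step 2.
\end{proof}

\section{The Main Theorems}\label{final}

What remains is classical. The next lemma is due to Derdzi\'nski \cite{derd} and LeBrun \cite{leb97}; we include its proof for completeness.

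\begin{lem}\label{fano}
Let $(M,J,g)$ be a compact K\"ahler surface with scalar curvature $s>0$. If $s^{-2}g$ is Einstein, then $g$ is extremal and $(M,J)$ is a Del Pezzo surface.
\end{lem}

\begin{proof}
Let $r$ be the Ricci tensor of $g$, let $\lambda$ be the Einstein constant of $s^{-2}g$, and put $\beta=d\log s$. The conformal transformation law for the Ricci tensor \cite{bes} says that
\begin{equation}\label{ricci}
r+2s^{-1}\nabla ds=\kappa g,\qquad\text{where}\quad
\kappa=\lambda s^{-2}-s^{-1}\tr\nabla ds+3|\beta|^2 .
\end{equation}
Since $r$ and $g$ are $J$-invariant, so is $\nabla ds$. The gradient of $s$ is thus a real holomorphic vector field, which means that $g$ is extremal.

The trace of \eqref{ricci} is $4\kappa=s+2s^{-1}\tr\nabla ds$. Eliminating $\tr\nabla ds$, we get
$$\kappa=\frac{\lambda}{3s^2}+\frac s6+|\beta|^2 .$$
At a minimum of $s$ we have $\beta=0$ and $\kappa\geq s/4$, so $\lambda>0$. Hence $\kappa>|\beta|^2$ everywhere. The $J$-invariant part of $r+2\nabla\beta=\kappa g-2\beta\otimes\beta$ is
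$$\kappa g-\beta\otimes\beta-J\beta\otimes J\beta,$$
and is therefore positive-definite. The corresponding $(1,1)$-form is the Ricci form plus $2i\partial\bar\partial\log s$, and so represents $2\pi c_1$. By Kodaira's embedding theorem, the anti-canonical bundle is ample.
\end{proof}

\noindent
{\sf Proof of Theorem \ref{A}.}
An Einstein metric has $\delta W^+=0$ by the second Bianchi identity, and \eqref{hyp} rules out $W^+\equiv0$. The second alternative of Theorem \ref{dichotomy} therefore holds, and Lemma \ref{fano} supplies the remaining conclusions.

For the converse we quote, as does \cite{leb19}, the known existence theorem: every Del Pezzo surface carries an Einstein metric $h$ conformal to a K\"ahler metric $g$ with $s>0$. On the one- and two-point blow-ups of $\CP_2$ these are the metrics of Page \cite{page,derd} and Chen--LeBrun--Weber \cite{clw}, and in all other cases $h=g$ is K\"ahler--Einstein \cite{tian}. The K\"ahler form $\omega$ of $g$ is closed, self-dual and nowhere zero, and \eqref{scalar} gives $W^+(\omega,\omega)=s/3>0$ with respect to $g$. By conformal invariance, $(h,\omega)$ satisfies \eqref{hyp}. \hfill$\Box$

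\bigskip\noindent
{\sf Proof of Theorem \ref{B}.}
We deduce this from Theorem \ref{dichotomy} just as in \cite{leb19}. If $W^+\not\equiv0$, then $W^+(\omega,\omega)>0$, and Theorem \ref{A} applies. If $W^+\equiv0$, the Bochner formula for self-dual harmonic $2$-forms on $(M,h)$ reduces to $\nabla^*\nabla\omega+\frac{4\lambda}3\omega=0$. Since $\lambda\geq0$ and $\omega\not\equiv0$, pairing with $\omega$ and integrating shows that $\omega$ is parallel and $\lambda=0$. A constant multiple of $h$ is then a Ricci-flat, and hence extremal, K\"ahler metric with K\"ahler form $\omega$. A compact K\"ahler surface with vanishing real first Chern class is a $K3$ surface, an Enriques surface, a hyper-elliptic surface, or a complex torus \cite{bpv}, and a complex $2$-torus is diffeomorphic to an Abelian surface.

Conversely, each of these four kinds of surface has a Ricci-flat K\"ahler metric by Yau's theorem \cite{yau}, and its K\"ahler form satisfies $W^+(\omega,\omega)=0$ by \eqref{scalar}. The Del Pezzo surfaces are covered by Theorem \ref{A}. \hfill$\Box$

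\bigskip

LeBrun \cite{leb19} also showed that Theorem \ref{A} becomes false if transversality is dropped, and his example shows where the present argument needs it. Let $h$ be the $\lambda<0$ K\"ahler--Einstein metric on a smooth quintic in $\CP_3$, and let $\omega$ be the real part of a holomorphic $2$-form whose divisor is a smooth hyperplane section. Then $W^+(\omega,\omega)=-\frac\lambda3|\omega|^2$ satisfies \eqref{hyp}, but vanishes along a complex curve. The identity \eqref{sos} still holds away from this curve. However, the volume of $\partial X_\epsilon$ is now comparable to $\epsilon$ rather than $\epsilon^2$, so the bound in \eqref{stokes} deteriorates to $O(\epsilon^{-1/2})$ and no longer forces $d\xi$ to vanish.

\end{document}
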